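# Cyclic covers of degree $p^n$: degeneration data and their realisation

Claude

*Autonomous unpublished manuscript*

**0. Abstract.** We attach degeneration data to cyclic covers of degree $p^n$ of curves in mixed characteristic. We determine the irreducible components of the space of these data which consist of reductions of covers: they are the components having the dimension of the Hurwitz space. For $n=1$ all components have this dimension, and we recover Saïdi's realisation theorem. For every $p$ and every $n\ge2$ we show that the specialisation map is not surjective, even onto Hurwitz trees.

**0. Introduction.** Saïdi [Sa] associated a degeneration datum to each $\mathbb Z/p$-cover of a semi-stable curve, or of a formal germ, in mixed characteristic $(0,p)$. He proved that this specialisation map is Galois equivariant, and that every datum comes from a cover of some lift of the base. The case of genus zero is due to Henrio [He]. Realisation theorems were later obtained for $\mathbb Z/p\rtimes\mathbb Z/m$ by Bouw and Wewers [Bo-We], and for minimally wild non-Galois covers by Brezner and Temkin [Br-Te]. Hippold [Hi] built a logarithmic Hurwitz space in degree $p$ and showed that all components of its special fibre have the expected dimension.

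These results concern wild degree $p$. They rest on the fact that such a cover of an annulus is determined by its different, and [Br-Te] identifies this as the obstacle to going further. In degree $p^n$, Wewers [We] solved the problem at the generic point of one component. Hurwitz trees for larger groups serve as obstructions in [Br-We] and [Da], and Dang [Da] leaves their realisation as a separate problem. The theorem of Obus–Wewers and Pop ([Ob-We], [Po]) lifts cyclic covers of smooth curves, but does not prescribe the datum of the lift.

In the first part we define degeneration data of rank $p^n$ and an equivariant specialisation map. In the second part we take a family $\mathcal X\to S$ of marked semi-stable curves with constant thicknesses, where $S$ is smooth of relative dimension $d$. The data of a given numerical type on its special fibres are parametrised by a variety $M$ in characteristic $p$. Our main result is the following.

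**Theorem (2.1.1).** *Every irreducible component $M'$ of $M$ has dimension at least $d$. If $\dim M'=d$, every datum in $M'$ is realised by a cover of a fibre of $\mathcal X$. If $\dim M'>d$, the generic datum of $M'$ is not.*

For a versal family of curves of genus $g$ with $r$ marked points, this says that a component consists of realisable data if and only if it has $3g-3+r$ moduli. For $n=1$ this always holds (2.7.2). One may also fix the generic fibre and let $S$ move only the branch points and the centres of blow-up. The theorem then concerns covers of a prescribed curve. A version for formal germs is given in 2.6.1. Without any hypothesis on the dimension we have:

**Theorem (2.7.1).** *Every datum of rank $p^n$ is realised on every lift of its curve, away from the formal fibre of one chosen point on each component.*

The third part concerns Hurwitz trees, the data of covers of the disc with good reduction. We prove that all minimal trees are realised (3.1.1), and that the unrestricted extension of the theorem of Henrio and Saïdi is false.

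**Theorem (3.2.1).** *For every $p$ and every $n\ge2$ there is a Hurwitz tree of rank $p^n$ which comes from no cover.*

We do not determine which special points of the components of dimension $>d$ are realised.

The proof replaces the classification of covers of annuli by a count of equations, as in the smoothing theorem of Eisenbud and Harris [Ei-Ha]. Our local coordinates are modelled on Sekiguchi–Suwa theory (cf. [MRT]), though we need no group law on them. Theorem 2.7.1 is in the spirit of Garuti [Ga]. The finiteness of the Cartier equation used in 3.1.1 appears in a special case in Kalita–Ray [Ka-Ra], who also use it to lift isolated solutions.

## I. Degeneration data of rank $p^n$

**1.0.** Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $R$, uniformiser $\pi$ and algebraically closed residue field $k$ of characteristic $p$. We replace $K$ by finite extensions without notice. The valuation $\nu$ satisfies $\nu(p)=1$, and $\tau:=p/(p-1)$. Fix compatible roots of unity, and elements $\pi_s\in\overline K$ for $s\in\mathbb Q$ with $\pi_s\pi_{s'}=\pi_{s+s'}$ and $\pi_{1/(p-1)}=\zeta_p-1$.

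A *character* of a field $L\supset K$ is an element of $H^1(L\otimes_K\overline K,\mathbb Q_p/\mathbb Z_p)$. The Kummer character of $u^{1/p^l}$ is $\kappa_l(u)$. In characteristic $p$, $[x_1,\dots,x_l]$ is the Artin–Schreier–Witt character and $\mathcal C$ is the Cartier operator.

For $s\ge0$ put $c=\pi_{\max(\tau-s,0)}$ and $c'=\pi_{\max(\tau-s,0)/p}$. Let $G_s=\operatorname{Spf}R\{x,(1+cx)^{-1}\}$, with group law $x\oplus x'=x+x'+cxx'$. Define $G'_s$ in the same way with $c'$. The formula $1+c\,\wp(h)=(1+c'h)^p$ defines an isogeny $\wp:G'_s\to G_s$. Its reduction is $h^p$ if $s>0$, and $h^p-h$ if $s=0$.

**1.1. Swan conductors.** Let $L\supset K$ be a complete discretely valued field with uniformiser $\pi$, whose residue field is $k((t))$ or the function field of a $k$-curve. A character $\chi$ of $L$ has a *depth* $\delta(\chi)\ge0$, its Swan conductor in the sense of Kato.

If $\delta(\chi)\le s$, it has a *symbol* $\omega_s(\chi)$. For $s=0$ this is the residual character. For $s>0$ it is the differential form such that $\pi_s^{-1}\otimes\omega_s(\chi)$ is the refined Swan conductor, or $0$ if $\delta(\chi)<s$. The *slope* of a symbol at a closed point $b$ is $-1-\operatorname{ord}_b\omega$ for a form, and the Swan conductor at $b$ for a character. We use the following facts.

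**(S1)** The characters of depth $\le s$ form a group, on which $\omega_s$ is additive ([We], §3).

**(S2)** A character killed by $p$ has depth $\le\tau$. Those of depth $\le s\le\tau$ are the $\kappa_1(1+cx)$ with $x\in G_s(\mathcal O_L)$. The symbol is $[\bar x]$, $d\bar x$ or $d\bar x/(1+\bar x)$, according as $s=0$, $0<s<\tau$ or $s=\tau$ ([We], §5).

**(S3)** Let $\delta(\chi)\le s$ with $s>0$, and put $\omega=\omega_s(\chi)$ and $s^-=\max(s/p,s-1)$. Then $\delta(p\chi)\le s^-$. The symbol $\omega_{s^-}(p\chi)$ is $\mathcal C\omega$, $\mathcal C\omega-\omega$ or $-\omega$, according as $s<\tau$, $s=\tau$ or $s>\tau$ ([We], Theorem 4.3, applied after an unramified extension).

**(S4)** Restriction along an embedding $L\to L'$ preserves the condition $\delta\le s$ and commutes with $\omega_s$ [Ka-2].

**(S5)** Along a path of Gauss valuations in a disc or annulus, the depth is continuous and piecewise linear, with rational break points. Its derivative in a direction $b$ is the slope of the symbol at $b$. If $b$ points into an open disc containing $r$ branch points, this slope is at most $r-1$, except that it is $0$ when $r=\delta=0$ ([Ka-1]; [Ob-We], 5.10–5.15). In particular, the depth is convex on an annulus without branch points.

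**1.1.1. Lemma.** *Let $\vartheta$ be a character of $K(T)$ with no branch point in the closed unit disc, and of depth $\le s$ at the Gauss valuation. For every $x\in\mathcal O_L$, the character $x^*\vartheta$ has depth $\le s$ and symbol $\bar x^*\omega_s(\vartheta)$.*

**Proof.** If $\bar x\notin k$, this is (S4). Otherwise $x$ is constant, or induces on $K(T)$ the Gauss valuation of a smaller disc. If $s>0$, the depth there is $<s$ by (S5). If $s=0$, then $\vartheta$ is étale over the formal affine line by purity, so it is trivial on residue discs. ∎

**1.2. A character of minimal depth.** On the disc $\nu(T)\ge-s$, write $t$ for the reduction of $\pi_sT$.

**1.2.1. Lemma.** *There are polynomials $Q_1=1+\pi_\tau T,\ Q_2,\dots,Q_n$ with constant term $1$, the roots of $Q_a$ having valuation $\le-\tau/p^{a-1}$, with the following properties. Put $P_a=\prod_{i\le a}Q_i^{p^{i-1}}$ and $\theta_a=\kappa_a(P_a)$.*

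*(i) For $0\le s\le\tau/p^{a-1}$, the depth of $\theta_a$ on the disc $\nu(T)\ge-s$ is $p^{a-1}s$. Its symbol is $[t,0,\dots,0]$ if $s=0$, and $t^{p^{a-1}-1}dt$ if $0<s<\tau/p^{a-1}$. If $s=\tau/p^{a-1}$, the symbol has order $p^{a-1}-1$ at $t=0$.*

*(ii) For $s=\tau/p^a$, the character $\kappa_{a+1}(P_a)$ has depth $\tau$ and symbol $-\sum_{0\le e<a}t^{p^e-1}dt$.*

**Proof.** Cyclic covers of smooth curves lift with good reduction ([Ob-We], [Po]). Let $\theta$ be such a lift of $[t,0,\dots,0]$, of length $n$. By Riemann–Hurwitz, $\theta_a:=p^{n-a}\theta$ has $p^{a-1}+1$ branch points, all specialising to $\infty$.

Place one of the two branch points of $\theta_1$ at $\infty$. After multiplying $\theta$ by a Teichmüller unit and $T$ by a unit, we have $\theta_1=\kappa_1(1+\pi_\tau T)$. The reduction of $\theta$ is then $[\gamma t,0,\dots,0]$, and $\gamma=1$ by (S2). Write $\theta=\kappa_n(\prod(1-T/\beta)^{e_\beta})$ with $0\le e_\beta<p^n$. The base $p$ digits of the $e_\beta$ define the $Q_a$, and the roots of $Q_a$ are branch points of $\theta_a$.

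By (S5) the depth of $\theta_a$ at $s$ is at most $p^{a-1}s$, strictly so if some branch point has valuation $>-s$. For $s\le\tau/p^{a-1}$, (S3) gives the opposite inequality, since $\theta_1$ has depth $s$. This proves the assertions on the roots and the depth. The slopes give the orders of the symbol. For $0<s<\tau/p^{a-1}$ the symbol is therefore a monomial, and $\mathcal C^{a-1}$ sends it to $dt$. This proves (i).

In (ii) the depth is $\tau$ by (S3). The symbol is a polynomial form with $\mathcal C\omega-\omega=t^{p^{a-1}-1}dt$, and the stated form is the only solution. ∎

**1.3. Coordinates on characters.** A tuple $\delta=(\delta_1,\dots,\delta_n)$, with $\delta_0=0$, is *admissible* if for each *level* $l$ either $p\delta_{l-1}\le\delta_l\le\tau$ or $\delta_l=\delta_{l-1}+1>\tau$. Let $j$ be the number of $l$ with $\delta_l<\tau$. Put $V=\prod G_{\delta_l}$ and $V'=\prod G'_{\delta_l}$, with constants $c_l,c'_l$. Define units on $V$ by
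$$y_l=\prod_{i\le l}Q_{l-i+1}(x_i/\pi_{\delta_i})\ \ (l\le j),\qquad y_l=1+x_l\ \ (l>j),\qquad F_l=\prod_{i\le l}y_i^{p^{i-1}}.$$
In both cases $y_l=(1+c_lx_l)\,q_l(x_1,\dots,x_{l-1})$ for a unit $q_l$. Put $\Theta_l=\kappa_l(F_l)$, so that $p\Theta_l=\Theta_{l-1}$. Finally let $I_l=\{i<l:p^{l-i}\delta_i=\delta_l\}$ and
$$\Omega_l(x)=\begin{cases}[x_1,\dots,x_l]&\text{if }\delta_l=0,\\ dx_l+\sum_{i\in I_l}x_i^{p^{l-i}-1}dx_i&\text{if }0<\delta_l<\tau,\\ \dfrac{dx_l}{1+x_l}-\sum_{i\in I_l}\sum_{0\le e<l-i}x_i^{p^e-1}dx_i&\text{if }\delta_l=\tau,\\ -\Omega_{l-1}(x)&\text{if }\delta_l>\tau.\end{cases}$$

**1.3.1. Proposition.** *For $x\in V(\mathcal O_L)$, the character $\Theta_l(x)$ has depth $\le\delta_l$ and symbol $\Omega_l(\bar x)$. Conversely, let $\chi$ be killed by $p^n$, with $\delta(p^{n-l}\chi)\le\delta_l$ for all $l$. Then $\chi=\Theta_n(x)$ for some $x\in V(\mathcal O_L)$.*

**Proof.** Put $\xi_i=x_i/\pi_{\delta_i}$. For $l\le j$ we have $\Theta_l=\sum_{i\le l}\xi_i^*\theta_{l-i+1}$. Apply 1.1.1 and 1.2.1(i) on the discs $\nu(T)\ge-\delta_l/p^{l-i}$.

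If $\delta_l=\tau$, then $l=j+1$ and $\Theta_l=\kappa_1(y_l)+\sum_{i<l}\kappa_{l-i+1}(P_{l-i}(\xi_i))$. Apply 1.1.1 and 1.2.1(ii). The case $\delta_l>\tau$ follows from (S3) by induction.

For the converse, suppose $x_1,\dots,x_{l-1}$ have been found. The character $p^{n-l}\chi-\Theta_l(x_1,\dots,x_{l-1},0)$ is killed by $p$ and has depth $\le\delta_l$. So (S2) provides $x_l$. ∎

**1.4. Change of coordinates.** The next proposition gives a formula in finitely many variables for changing $x$ without changing the character. Such a formula can be evaluated over any base, including bases of characteristic $p$.

**1.4.1. Proposition.** *There are a morphism $\Phi:V\times V'\to V$ and units $\Psi_l$ on $V\times V'$ such that*
$$\Phi_l(x,h)=x_l\oplus\wp(h_l)\oplus\psi_l(x_{<l},h_{<l}),\qquad F_l(\Phi(x,h))=F_l(x)\,\Psi_l^{p^l}.$$
*On the special fibre, $\Omega_l(\Phi(x,h))=\Omega_l(x)$ for all $k((t))$-points. For $\delta_l>0$ this is an identity of differential forms.*

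**Proof.** Suppose the construction is done below level $l$, with $\Psi_0=1$. Let $A$ be the ring of functions of $x_{<l},h_{<l}$, and put $u=q_l(x)/(q_l(\Phi)\Psi_{l-1})\in A^\times$. It suffices to write $u=H^p(1+c_l\psi_l)$ in $A$, for we can then take $\Psi_l=(1+c'_lh_l)/H$. If $l>j$, take $H=1$.

If $l\le j$, the reduction of $A$ is a polynomial ring, so $\bar u$ is constant. By Epp's theorem [Ep] we may assume that adjoining $u^{1/p}$ has ramification index $1$ over the Gauss valuation. Choose $H\in A^\times$ for which $s=\min(\nu(u/H^p-1),\tau)$ is maximal. If $s=\tau$ we are done.

If $s<\tau$, the ramification index forces $u/H^p=1+c^pf$ with $c\in R$ and $p\nu(c)=s$. By maximality $\bar f$ is not a $p$-th power. Choose a $k[[t]]$-point along which $d\bar f\ne0$, and lift it to an $\mathcal O_L$-point. At this point $\kappa_1(u)$ has depth $\tau-s$. But
$$\kappa_1(u)=\Theta_l(x_{<l},0)-\Theta_l(\Phi_{<l},0)$$
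has depth $\le\delta_l$ by 1.3.1. Hence $s\ge\nu(c_l)$, as required.

The last assertions follow from 1.3.1 by lifting $k((t))$-points. ∎

**1.5. Degeneration data.** A *framed curve* is a proper connected semi-stable curve $X_k$ with smooth components $X_v$ and marked smooth points, together with the following at each node $z$: a thickness $e_z\in\mathbb Q_{>0}$, and parameters $t_b,t_{b'}$ on the two branches. Only $dt_b\otimes dt_{b'}$ at $z$ matters up to isomorphism. More generally, we call any closed point of some $X_v$ a *branch*. A *lift* of $X_k$ is a marked semi-stable $R$-curve $X$ with special fibre $X_k$ and
$$\hat{\mathcal O}_{X,z}=R[[t_b,t_{b'}]]/(t_bt_{b'}-\pi_{e_z}).$$

**1.5.1. Definition.** A *degeneration datum of rank $p^n$* on $X_k$ consists of the following.

**Deg.1.** For each $v$ we are given an admissible tuple $(\delta_{l,v})_l$, with integer $j(v)$ as in 1.3, and symbols $\omega_{l,v}$ on $k(X_v)$. If $\delta_{l,v}=0$, the symbol is a character with $p\omega_{l,v}=\omega_{l-1,v}$, where $\omega_{0,v}=0$. Otherwise it is a non-zero form, related to level $l-1$ as in (S3).

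**Deg.2.** For $l\le j(v)$, the symbol $\omega_{l,v}$ is regular or unramified away from the nodes. If $\delta_{l,v}=\tau$, the marked points of $X_v$ are the poles of $\omega_{l,v}$ away from the nodes; these are necessarily simple. If no level has depth $\tau$, then $X_v$ has no marked point.

**Deg.3.** Let $z$ be a node with branches $b\in X_v$ and $b'\in X_{v'}$, and let $m_{l,b}$ be the slope of $\omega_{l,v}$ at $b$. Then $m_{l,b}+m_{l,b'}=0$ and $\delta_{l,v'}=\delta_{l,v}+e_zm_{l,b}$. Moreover $\tau$ does not lie strictly between $\delta_{l,v}$ and $\delta_{l,v'}$.

**Deg.4.** Put $j(z)=\max(j(v),j(v'))$. For $l\le j(z)$ with $p\nmid m=m_{l,b}$, the *leading coefficient* at $b$ is the $\gamma\in k$ such that $\omega_{l,v}-d(\gamma t_b^{-m})$, or $\omega_{l,v}-[\gamma t_b^{-m}]$, has slope $<m$. The leading coefficients at $b$ and $b'$ are equal.

**Deg.5.** For each branch $b\in X_v$ we are given a *residue* $\rho_b\in p^{j(v)}\mathbb Z/p^n\mathbb Z$, which is zero at unmarked smooth points. The residues sum to zero at each node and on each component. If $\delta_{l,v}=\tau$, then $\rho_b\equiv p^{l-1}\operatorname{res}_b\omega_{l,v}\pmod{p^l}$.

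The linear interpolation of the depths along a node is admissible. The only case to check is $\delta_{l,v}=\tau<\delta_{l,v'}$. There $\omega_{l,v}$ has a multiple pole, so it is not logarithmic, and hence $\delta_{l-1,v}=\tau-1$.

A character $\chi=\kappa_n(F)$ of the function field of a lift *realises* the datum if three conditions hold:

- its branch points are the marked sections;
- $p^{n-l}\chi$ has depth $\delta_{l,v}$ and symbol $\omega_{l,v}$ along $X_v$;
- $\rho_b$ is the order at $b$ of the reduction of $F$, scaled to be a unit along $X_v$.

For $n=1$, the data whose forms have no zeros away from the nodes correspond to the split data of [Sa]. In that case Deg.4 only normalises the framing.

**1.5.2. Proposition.** *Every character $\chi$ killed by $p^n$ of the function field of a $K$-curve realises a datum $\operatorname{Sp}(\chi)$ on a suitable semi-stable model.*

**Proof.** Choose a model on which each branch point has its own component, corresponding to a disc so small that $\chi=\kappa_n(t^\rho)$ on it. Subdivide the nodes at the break points of the depths and wherever a depth crosses $\tau$. Then Deg.1–Deg.3 follow from (S3) and (S5).

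For Deg.5, write $\chi=\Theta_n(x)$ along $X_v$. The $y_l$ with $l\le j(v)$ reduce to $1$. If $\delta_{l,v}=\tau$, then $\operatorname{res}_b\Omega_l=\operatorname{ord}_b\bar y_l$.

For Deg.4, let $\tilde\gamma$ lift the leading coefficient at $b$, and put $\alpha=p^{n-l}\chi-\kappa_1(1+\pi_{\tau-\delta_{l,v}}\tilde\gamma\,t_b^{-m})$. On the annulus, $\delta_l-\delta(\alpha)$ is concave, non-negative, and positive near $b$. So at $b'$ it is positive or has positive slope. Hence the leading coefficient at $b'$ is also $\gamma$. ∎

**1.5.3. Galois action.** The tensors $\pi_{\delta_{l,v}}^{-1}\otimes\omega_{l,v}$, the residual characters, and the $\rho_b$ viewed in $\mathbb Z/p^n(-1)$ are independent of the choices in 1.0. Isometric automorphisms $\sigma$ of $\overline K$ therefore act on data, and $\operatorname{Sp}(\chi^\sigma)=\operatorname{Sp}(\chi)^\sigma$ by transport of structure.

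## II. Realisation above proper curves and formal germs

**2.0.** Let $S$ be a smooth affine formal $R$-scheme of relative dimension $d$. Let $\mathcal X\to S$ be a proper marked semi-stable curve of genus $g$, whose special fibres have constant dual graph. We assume that its completion along each node is given as $\mathcal O_S[[t_b,t_{b'}]]/(t_bt_{b'}-\pi_{e_z})$.

We call the family *complete* if every lift of a special fibre, over any extension of $R$, is a fibre of $\mathcal X$. Every framed curve belongs to a complete family. Indeed, take a versal family with node equations $tt'=q_z$ and put $q_z=\pi_{e_z}u_z$ with $u_z\in\mathbb G_m$. Each node loses one parameter and gains one, so framed curves with $r$ marked points form a stack of dimension $3g-3+r$.

**2.1. The space of data.** Fix the depths $\delta_{l,v}$ and the residues $\rho_b$. A character of $k((t))$ is represented by a unique *standard* Witt vector, whose entries are combinations of the $t^{-a}$ with $a>0$ and $p\nmid a$. If this vector is $(w_1,\dots,w_l)$, the conductor is $\max p^{l-i}\deg w_i$.

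The *parameters* of a datum on a special fibre of $\mathcal X$ are the point of $S_k$, the forms $\omega_{l,v}$, and the standard Witt vectors of the residual characters at the nodes. They determine the datum up to finitely many choices. All local characters come from global ones, because $H^2(X_v,\mathbb Z/p^l)=0$.

The poles are bounded, and the conditions of 1.5.1 are locally closed. So the parameters form a variety $M$ over $k$, possibly reducible. We write $D\in M$ when the parameters of $D$ are meant. For a complete family, the *number of moduli* of a component $M'$ is $\dim M'-d+3g-3+r$. This is its dimension in the stack of data.

**2.1.1. Theorem.** *Let $M'$ be an irreducible component of $M$.*

*(i) We have $\dim M'\ge d$.*

*(ii) If $\dim M'=d$, every $D\in M'(k)$ is realised on the fibre of $\mathcal X$ at a point of $S(R')$, for some finite extension $R'$ of $R$.*

*(iii) Suppose $\dim M'>d$. Let $K'\supset K$ be any field as in 1.0, and let $D$ be a datum over its residue field which lies over the generic point of $M'$. Then $D$ is not realised on any fibre of $\mathcal X$ over $K'$.*

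The proof occupies 2.2–2.5. Until 2.5 we fix $D\in M'(k)$, lying over $s\in S(k)$. We represent the $\rho_b$ by integers which are opposite at each node and zero at unmarked smooth points. Write $V_v$, $V'_v$ and $\Phi$ for the objects of 1.3 and 1.4 attached to $(\delta_{l,v})_l$.

**2.2. Coordinates at closed points.** Let $\Lambda$ be a complete noetherian local $\hat{\mathcal O}_{S,s}$-algebra with residue field $k$. For a closed point $z\in X_k$, let $A_z$ be the complete local ring of $\mathcal X_\Lambda$ at $z$. If $z=b$ is smooth, choose a parameter $t_b$ over $\hat{\mathcal O}_{S,s}$, vanishing on the marked section if there is one. In that case put $j(z)=j(v)$ and $m_{l,b}=0$. In all cases let $B_b$ be the $\mathfrak m_\Lambda$-adic completion of $\Lambda((t_b))$, and put
$$\mu_{l,b}=m_{l,b}\ \text{ if }l\le j(z),\qquad\mu_{l,b}=0\ \text{ if }l>j(z).$$

A *local vector* at $z$ is an element $a\in A_z^n$ with $a_l$ a unit for $l>j(z)$. On a branch $b\in X_v$ of $z$ put
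$$\xi_l=t_b^{-m_{l,b}}a_l/\pi_{\delta_{l,v}},\qquad y_l=\prod_{i\le l}Q_{l-i+1}(\xi_i)\qquad(l\le j(z)),$$
$$y_{j(z)+1}=t_b^{\rho_b/p^{j(z)}}a_{j(z)+1},\qquad y_l=a_l\quad(l>j(z)+1).$$
Define $a|_b\in V_v(B_b)$ by $x_l=t_b^{-m_{l,b}}a_l$ for $l\le j(v)$, and $1+x_l=y_l$ for $l>j(v)$. By the bound on the roots of the $Q_a$, the resulting formulas have coefficients in $R$. So they make sense for every $\Lambda$.

Suppose $\Lambda=R$. By Deg.3, $\xi_l$ does not depend on the branch. For $l\le j(z)$ and a root $\beta$ of $Q_{l-i+1}$, the element $\xi_i/\beta$ has valuation $\ge0$ on each boundary and $>0$ on one. So $y_l\in A_z^\times$. Thus $F_n(a|_b)$ is $t_b^{\rho_b}$ times a unit of $A_z$ independent of $b$. Since $t_b^{\rho_b}/t_{b'}^{\rho_{b'}}$ is constant, $a$ defines one character on the germ at $z$. It is branched only along the marked section, and restricts to $\Theta_n(a|_b)$ on each boundary.

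Suppose now that $\pi\Lambda=0$. Call a family of elements $u_b\in t_b^{-\mu_{l,b}}\Lambda[[t_b]]$, indexed by the branches of $z$, *matched* if their coefficients of $t_b^{-\mu_{l,b}}$ agree. For $l>j(z)$ we also require $1+u_b$ to be a unit.

**2.2.1. Lemma.** *Suppose $\pi\Lambda=0$.*

*(i) The changes of $a_l$ correspond to the changes $x_l\mapsto x_l\oplus u_b$ by matched families.*

*(ii) At a node, $\Omega_l(a|_b)$ has slope $\le m_{l,b}$. If $l\le j(z)$ and $p\nmid m_{l,b}$, its leading coefficient is the constant term of $a_l$.*

*(iii) If $\delta_{l,v}=\tau$, the residue of $\Omega_l(a|_b)$ is $\rho_b/p^{l-1}$.*

**Proof.** Part (i) is read off from the formulas. So is (iii), since the forms $x^{p^e-1}dx$ have no residue.

For (ii), drop the index $b$ and suppose first that $l\le j(z)$. Admissibility along the node gives $p^{l-i}m_i\le m_l$ for $i\in I_l$, and this inequality is strict if $p\nmid m_l$. If $\delta_{l,v}<\tau$, the claim follows from the formula for $\Omega_l$.

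If $\delta_{l,v}=\tau$, then $m_l<0$. Substituting $y_l$ in that formula gives $d\log(1+t^{-m_l}a_l)$ plus the pull-backs by $x_i$, for $i\in I_l$, of the forms $\omega_\tau(\theta_{l-i+1})$. By 1.2.1(i) these pull-backs have slope $\le p^{l-i}m_i$.

Suppose next that $l>j(z)$ and $\delta_{l,v}=\tau$, so that $m_l\ge0$. The term $d\log y_l$ has slope $\le0$. For $i\in I_l$ we have $p^{l-1-i}m_i\le m_{l-1}\le m_l$, which bounds the other terms. Finally, if $\delta_{l,v}>\tau$, then $m_l=m_{l-1}$ and $\Omega_l=-\Omega_{l-1}$. ∎

**2.3. Solutions.** Remove from $X_k$ a finite set containing the nodes and marked points, large enough that the remaining part $U_v$ of each $X_v$ is affine and has an étale coordinate. A *solution over $\Lambda$* consists of:

- points $x^v$ of $V_v$ with values in the formal open subscheme $U_{v,\Lambda}$ of $\mathcal X_\Lambda$;
- local vectors $a^z$ at the removed points;
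- elements $h^b\in V'_v(B_b)$ on the branches of these points.

They are required to satisfy, for each such branch $b\in X_v$ of $z$,
$$x^v=\Phi(a^z|_b,h^b)\quad\text{in }V_v(B_b).\tag{1}$$

A solution over $R$ gives covers of the $U_{v,R}$ and of the germs, which are isomorphic on the boundaries by 1.4.1. By formal patching [Ha-St] they glue to a cover of the proper curve. If $\Omega_l(\bar x^v)=\omega_{l,v}$ for all $l$ and $v$, this cover realises $D$.

**2.3.1. Lemma.** *For small enough $U_v$, there is a solution over $k$ with $\Omega_l(x^v)=\omega_{l,v}$.*

**Proof.** We construct, level by level, rational functions $x^v$, and vectors $a^z,h^b$ at all closed points. At the end we choose $U_v$ so that $x^v$ is a point of $V_v(U_v)$. Start level $l$ with $x_l^v=0$ and $h_l^b=0$, and with $a^z_l=0$ if $l\le j(z)$ and $a^z_l=1$ otherwise.

Consider first the components with $\delta_{l,v}\le\tau$. By (S3) and Deg.1, the difference $\omega_{l,v}-\Omega_l(x^v)$ is a character killed by $p$, an exact form or a logarithmic form. So it is the symbol, as in (S2), of a function, which we take for $x_l^v$.

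Likewise $\omega_{l,v}-\Omega_l(a^z|_b)$ is the symbol of some $u_b$. By 2.2.1, Deg.2 and Deg.5 we can take $u_b\in t_b^{-\mu_{l,b}}k[[t_b]]$. If $p\mid\mu_{l,b}$, we can make the coefficient of $t_b^{-\mu_{l,b}}$ zero. Otherwise these coefficients agree at a node by Deg.4. Taking $u_b=0$ on branches of depth $>\tau$, we obtain matched families, and we correct $a^z_l$ by them. The two sides of (1) now have the same symbol and agree below level $l$. So they differ by an element $\wp(h_l^b)$.

Now let $\delta_{l,v}>\tau$, and let $x'$ be the right side of (1). For almost all $b$, the $h^b_i$ with $i<l$ are regular because $\wp$ is finite, so $1+x'_l$ is a unit at $b$. We have
$$F_l(x')=F_{l-1}(x^v)(1+x_l')^{p^{l-1}},\qquad\operatorname{ord}_bF_l(x')\equiv\rho_b\pmod{p^l}.$$
Summing over $b\in X_v$ gives $\sum_b\operatorname{ord}_b(1+x_l')\equiv0\pmod p$. Since $\operatorname{Pic}^0(X_v)$ is $p$-divisible, some rational function $1+x_l^v$ has these orders modulo $p$. Its quotient by $1+x'_l$ is a $p$-th power times an element of $1+t_bk[[t_b]]$. Absorb the first factor in $h^b_l$ and the second in $a^z_l$. This leaves the other branch unchanged. ∎

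From now on all solutions reduce to this one. Consider a solution over a domain $\Lambda$ of characteristic $p$. The forms $\Omega_l(x^v)$ and $\Omega_l(a^z|_b)$ glue by 1.4.1. They satisfy the relations of Deg.1, which are polynomial identities. The Witt vectors at the nodes have bounded poles, so they can be put in standard form over some $\Lambda^{1/p^N}$. The remaining closed conditions of 1.5.1 hold by 2.2.1, and the open ones hold at the closed point. So the solution induces a morphism
$$\operatorname{Spec}\Lambda^{1/p^N}\to M.\tag{2}$$

**2.3.2. Lemma.** *Every arc $\operatorname{Spec}k[[\epsilon]]\to M$ centred at $D$ is induced by a solution, after a finite extension of $k[[\epsilon]]$.*

**Proof.** Suppose this is done below level $l$, and lift the level $l$ of the solution over $k$ arbitrarily. We correct it as in 2.3.1, by elements $u\equiv0\pmod\epsilon$.

If $0<\delta_{l,v}\le\tau$, the error in the symbol, on $U_v$ or on a branch, is a form $f\,dt$ with $f\equiv0$. It has no residue and is killed by $\mathcal C$ or by $\mathcal C-1$. In the first case we integrate. In the second case $f$ is regular, and $\nabla=d/dt-f$ satisfies $\nabla^p=0$. Then
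$$1+u=\sum_{i<p}(-t)^i\nabla^i(1)/i!$$
has logarithmic derivative $f$. If $\delta_{l,v}=0$, we take for $u_b$ at a node the error in the last entry of the standard Witt vector. The $u_b$ can be taken matched, for the same reasons as in 2.3.1.

After these corrections, the defect of (1) on such components lies in the image of $\wp$. For $\delta_{l,v}=0$ this is Hensel's lemma. Otherwise the defect has zero derivative, and we adjoin $\epsilon^{1/p}$.

If $\delta_{l,v}>\tau$, the defects of (1) define a line bundle on the deformation of $X_v$, trivial modulo $\epsilon$. Multiplication by $p$ is an isogeny of the formal group of the Jacobian. So after a finite extension this bundle is the $p$-th power of another such bundle. The defects are then absorbed by $x_l^v$, $a_l^z$ and $h_l^b$ as in 2.3.1. ∎

**2.4. Proof of 2.1.1 (i) and (ii).** Choose an arc in $M'$ centred at $D$ whose generic point lies on no other component; a constant arc is allowed. Choose a solution over $k[[\epsilon]]$ inducing it.

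*Step 1: two sheaves.* Let $N_l$ be the line bundle on $X_k$ obtained from the $\mathcal O_{X_v}(\sum\mu_{l,b}b)$ by equating top coefficients at the nodes. It has total degree $0$, so its Euler characteristic is $1-g$.

Let $J_l$ be the sheaf obtained from the $\mathcal O_{X_v}(\sum\lfloor\mu_{l,b}/p\rfloor b)$ by equating top coefficients only at the nodes where $p\mid\mu_{l,b}$. At the other nodes $\lfloor\mu/p\rfloor+\lfloor-\mu/p\rfloor=-1$. So $J_l$ also has Euler characteristic $1-g$.

For either sheaf $\mathcal F$, the cohomology is the kernel and cokernel of the Čech map
$$\bigoplus_v\mathcal O(U_v)\oplus\bigoplus_z\hat{\mathcal F}_z\longrightarrow\bigoplus_bk((t_b)).$$
Choose families of Laurent polynomials $f_{l,\alpha}=(f^b_{l,\alpha})_b$ over $R$ whose reductions give a basis of $H^1(J_l)$. Choose also $\dim H^0(J_l)$ points $q$ in the $U_v$ such that evaluation at them is injective on $H^0(J_l)$. Extend these points to sections over $\hat{\mathcal O}_{S,s}$.

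*Step 2: counting equations.* Lift the elements $h^b$ and the values $x^v_l(q)$ of the chosen solution to elements $\tilde h^b$ and $\tilde x_{l,q}$ over $R[[\epsilon]]$. Put $\mathcal O=\hat{\mathcal O}_{S,s}[[\epsilon,(w_{l,\alpha})]]$. On artinian local $\mathcal O$-algebras, consider the functor of solutions with
$$h_l^b=\tilde h_l^b\oplus\sum_\alpha w_{l,\alpha}f^b_{l,\alpha}.$$
This functor commutes with fibre products, and the unknowns $x^v,a^z$ lift freely along small extensions. Let $T$ be the linearisation of (1) in these unknowns. The relative tangent space is $\ker T$, and the obstructions lie in $\operatorname{coker}T$.

By 1.4.1 and 2.2.1(i), $T$ is triangular, with the Čech maps of the $N_l$ on the diagonal. So its kernel and cokernel are finite-dimensional, and its index is $n(1-g)$. By Schlessinger's criterion, the functor is pro-represented by a quotient of a power series ring over $\mathcal O$ in $\dim\ker T$ variables by $\dim\operatorname{coker}T$ equations.

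Impose further the equations $x^v_l(q)=\tilde x_{l,q}$, and let $Z$ be the spectrum of the resulting ring. Every irreducible component of $Z$ has dimension at least
$$d+2+\sum_l\dim H^1(J_l)+n(1-g)-\sum_l\dim H^0(J_l)=d+2.$$
The chosen solution is an arc in $Z$, with $w=0$.

*Step 3: a $k[[\varpi]]$-point of $Z$ on which $\epsilon=0$, and which induces the constant map to $M$, is constant.* The curve is constant. Suppose the solution is constant below level $l$. At level $l$ it differs from the constant solution by functions $u^v$ on the $U_v$, by matched families $(u_b)$, and by $\gamma=\sum w_{l,\alpha}f_{l,\alpha}$. All of these vanish modulo $\varpi$, and
$$u^v=u_b\oplus\wp(\gamma^b).$$

If $0<\delta_{l,v}\le\tau$, then $du^v=du_b=0$, because the symbol is constant. If $\delta_{l,v}>\tau$, the forms $du/(1+u)$ glue to a regular form on $X_v\otimes k[[\varpi]]$ fixed by $\mathcal C$. There are finitely many such forms, all defined over $k$, so this one is zero. In both cases $u^v=\wp(\eta^v)$ and $u_b=\wp(\eta_b)$ over $k[[\varpi^{1/p}]]$.

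If $\delta_{l,v}=0$, such $\eta^v,\eta_b$ vanishing modulo $\varpi$ exist by Hensel's lemma. At a node the class $[u_b]$ is trivial, since the standard Witt vector is constant. So the polar part of $u_b$ is $\wp$ of a polynomial in $t_b^{-1}$. By uniqueness, this polynomial is the polar part of $\eta_b$.

In all cases $\eta_b$ has pole order at most $\lfloor\mu_{l,b}/p\rfloor$. If $p\mid\mu_{l,b}$, the top coefficients of the $\eta_b$ agree at the node, because those of the $u_b$ do. So the $\eta_b$ form local sections of $J_l$. As $\wp$ is injective on elements vanishing at $\varpi=0$, we have $\eta^v=\eta_b\oplus\gamma^b$.

Suppose that some $\eta^v$, $\eta_b$ or $\gamma$ is non-zero. Take the coefficients of the lowest power of $\varpi$ occurring in any of them. That of $\gamma$ is a coboundary, so it is zero by the choice of the $f_{l,\alpha}$. Those of the $\eta$ then form a global section of $J_l$ vanishing at the points $q$, so they are zero too. This contradiction completes the induction.

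*Step 4.* Let $Z'$ be an irreducible component of $Z$ containing the chosen arc. Let $W$ be a reduced irreducible component of $Z'\cap\{\pi=0\}$ containing it. Then $\dim W\ge d+1$, and $\dim W\ge d+2$ if $\pi$ vanishes on $Z'$.

The map (2) and the function $\epsilon$ send a finite radicial cover of $W$ to $M\times\mathbb A^1$. The image lies in $M'\times\mathbb A^1$, by the choice of the arc. By Step 3 the fibre over $(D,0)$ has dimension $0$. Hence $\dim W\le\dim M'+1$, which proves (i).

If $\dim M'=d$, it follows that $\pi$ does not vanish on $Z'$. So $Z'$ has a point with values in a finite extension of $R$. This point is a solution, and the corresponding cover realises $D$. ∎

**2.5. Proof of 2.1.1 (iii).** Suppose that $\chi$ realises $D$ on the fibre at a point of $S$ over $K'$. Using étale coordinates on $S$, we see that this point is defined over a complete subfield $K_1$ whose residue field $k_1$ has transcendence degree at most $d$ over $k$. The cover is branched only at the marked points, so it is defined over a finite extension of $K_1$. We enlarge $K_1$ by finite extensions as needed.

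The construction of $x$ with $\chi=\Theta_n(x)$ along $X_v$ in 1.3.1 can be carried out over $K_1$. Indeed, by the reduced fibre theorem [BLR], each extension of degree $p$ met there acquires a geometrically reduced special fibre. Maximising as in 1.4.1, we then represent it by a unit $u$ with $d\bar u\ne0$, or by $1+cf$ with $d\bar f\ne0$ or $\nu(c)\ge\tau$. These representatives still compute the depth over $K'$, so they provide $x_l$.

Thus all symbols $\Omega_l(\bar x)$ are defined over $k_1$, and the parameters of $D$ are algebraic over $k_1$. Hence $\dim M'\le d$. ∎

**2.6. Formal germs.** Let $E$ be a connected union of components which can be contracted to a smooth point or a node. Call *ends* the branches at which $E$ meets the other components. A *local datum* consists of the data 1.5.1 on $E$, together with admissible depths on the adjacent components which satisfy the conditions on depths in Deg.3. These depths and the slopes at the ends give the type of the cover on the boundary of the germ. Let $M_E$ be the variety of parameters of local data, including the Witt vectors at the ends, and put
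$$d_E=d+\sum_{b\ \mathrm{end}}\ \sum_l\bigl(\mu_{l,b}-\lfloor\mu_{l,b}/p\rfloor\bigr).$$

**2.6.1. Theorem.** *Every component of $M_E$ has dimension at least $d_E$. Every local datum on a component of dimension $d_E$ is realised by a cover of the formal germ obtained by contracting $E$ in a fibre of $\mathcal X$.*

**Proof.** Carry out 2.2–2.4 on $E$. At an end $b$, take $a_l\in\Lambda[[t_b]]\subset A_z$, and impose no equation on the outer branch. The Euler characteristics of $N_l$ and $J_l$ now differ by $\sum_{b\ \mathrm{end}}(\mu_{l,b}-\lfloor\mu_{l,b}/p\rfloor)$. So $d_E$ replaces $d$ in Step 2, and the other steps are unchanged.

Patching gives a cover of the completion along $E$. By Grothendieck's existence theorem it is a cover of the blow-up of the germ. On the annulus of an end, the depth at level $l$ is at most the prescribed linear function, by 1.3.1. It is convex, and has the same value and slope at $E$ as that function. So the two are equal, and the boundary type is the prescribed one. ∎

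**2.7. Arbitrary data, and data of rank $p$.**

**2.7.1. Theorem.** *Let $D$ be any datum of rank $p^n$ on $X_k$, and $X$ any lift of $X_k$. Let $\Sigma$ consist of one unmarked smooth point on each component. There is a character of $K(X)$ killed by $p^n$ which has the depths and symbols of $D$ on all components. Outside the formal fibres of $\Sigma$, it also has the branch points and residues of $D$.*

**Proof.** Remove $\Sigma$ from the $U_v$, and omit the local vectors and the equations at $\Sigma$. Fix lifts of the remaining $h^b$. Since $X_k-\Sigma$ is affine, the map $T$ of 2.4 is now surjective. So the solution 2.3.1 lifts to $R$. It gives a cover $\kappa_n(F)$ of the affinoid $\mathcal U$ with reduction $X_k-\Sigma$, where $F$ is meromorphic on $\mathcal U$.

The rational sections of $\mathcal O(-\operatorname{div}F)$ which are regular on $\mathcal U$ are dense among its sections on $\mathcal U$. Choose such a section $F_0$ so close to $F$ that $F_0/F$ is a $p^n$-th power on $\mathcal U$. Then $\kappa_n(F_0)$ is the required character. ∎

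**2.7.2. Corollary.** *For $n=1$ and a complete family, all components of $M$ have dimension $d$, and all data are realised.*

**Proof.** Choose $\Sigma$ away from the zeros of the forms, and take the cover of $\mathcal U$ constructed above. Let $z=b\in\Sigma$. If the depth on its component is zero, the cover is trivial on the boundary of the disc at $z$, so it extends to the disc.

Otherwise we may assume that $a^z$ is a uniformiser of $k[[t_b]]$. Solve $x^v=\Phi(x',h^b)$ for $x'\in B_b$, using a lift of $h^b$. Then $x'$ lifts $a^z$, and on the boundary the cover is $\kappa_1(1+c_1x')$. It therefore extends without branch points if we glue in the disc $\operatorname{Spf}R[[x']]$.

So every datum, over every residue field, is realised on some lift. The dimension statement follows from 2.1.1(i) and (iii). ∎

This is the global realisation theorem of [Sa]. The local ones follow by restriction, since a local datum of rank $p$ extends to a global one. To extend it, prolong each end until the depth reaches $0$ or $\tau$. Then close it with a line carrying $[\gamma t^{-m}]$, $d\log(1+\gamma t^{-m})$, $\rho\,dt/t$ or the trivial character, as appropriate.

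## III. Hurwitz trees

**3.0.** Consider a datum on a curve of genus $0$ with a distinguished component, the *root*, which has one node, no marked point, and all depths zero. For a node $z$, let $r_l(z)$ be the number of marked points beyond $z$ whose residue is non-zero modulo $p^l$. The datum is a *Hurwitz tree* if:

- $r_1>0$ at the node of the root, and $r_n\ge2$ at every node;
- the slope of $\delta_l$ away from the root is $r_l(z)-1$, unless $r_l(z)=0$ and $\delta_l$ vanishes along $z$.

These are the conditions satisfied by covers of the disc with good reduction (cf. [Ob-We], [Da]). By a degree count, the forms vanish only in the direction of the root. Let $T_l$ be the subtree spanned by the root and the marked points counted by $r_l$.

**3.1. Minimal trees.** We call a Hurwitz tree *minimal* if two conditions hold for $2\le l\le n$. First, $\delta_l=\min(p\delta_{l-1},\delta_{l-1}+1)$ on $T_{l-1}$; this is the least value allowed by (S3). Second, $r_l(z)\le p$ at each node $z$ leaving $T_{l-1}$. There is no condition on the first level. The tree of the character $\theta_n$ of 1.2.1 is an example.

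**3.1.1. Theorem.** *Every minimal Hurwitz tree of rank $p^n$ is realised.*

**Proof.** By 2.1.1 it suffices to show that the minimal trees of a given numerical type with $r$ marked points have at most $r-3$ moduli. For $n=1$ this is 2.7.2.

For $n\ge2$, forgetting level $n$ leaves a minimal tree on $T_{n-1}$. If this tree has $m+1$ marked points, then $r=pm+1$. By induction it suffices to show that it has at most $(p-1)m$ moduli of extensions.

*The root.* The last entry of the standard Witt vector has degree $<pm$. This gives $(p-1)m$ parameters.

*The other components of $T_{n-1}$.* If $\delta_n>\tau$, then $\omega_n$ is determined. Otherwise take a coordinate $t$ with $\infty$ towards the root. Then $\omega_{n-1}=dt/P$ and $\omega_n=dt/(PG)$, for polynomials $P$ and $G=\sum g_it^i$ of prescribed degrees. The relation (S3) becomes
$$\mathcal C\bigl((PG)^{p-1}dt\bigr)=(G+\varepsilon)\,dt,$$
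where $\varepsilon=1$ if $\delta_n=\tau$ and $\varepsilon=0$ otherwise. This expresses each $g_i^p$ as a polynomial of degree at most $p-1$ in the coefficients of $G$. So there are finitely many $G$. The roots of $G$ give the new marked points and the points where new subtrees are attached.

*The new subtrees.* On such a subtree the lower levels have slope $-1$ or are trivial, so Deg.4 determines them. Also $p\delta_{n-1}<\delta_n\le\tau$ there. So level $n$ is a datum of rank $p$ with $\mu+1\le p$ marked points and prescribed leading coefficient.

Attach a root to this subtree, lengthening the first node. By 2.7.2 the resulting trees of rank $p$ have $\mu-2$ moduli. Since $\mu<p$, the root alone accounts for $\mu-2$ of them: it has $\mu-1$ free lower coefficients, taken modulo translations. So the subtree has no moduli. ∎

**3.2. A tree which is not realised.** Let $n\ge2$ and $\beta\in k$. Put $m=p+1$, $f_l=p^{2l-1}$ for $2\le l\le n$, and $M_l=m+f_2+\dots+f_l$. By induction $f_l>(p-1)M_{l-1}$, and hence $M_l>pM_{l-1}$.

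*The trunk.* Take a chain of lines along the segment $0\le s\le\tau/m$, with the root at $s=0$, and put
$$\delta_l(s)=ms+\sum_{i=2}^l\min(f_is,1).$$
Place components at the two ends, at the points $s=1/f_l$, and wherever some $\delta_l$ equals $\tau$. Each has a coordinate $t$, with $t=0$ pointing away from the root. The nodes are framed by $t$ and $1/t$.

Put $\omega_1=d(t^{-m})$ for $0<s<\tau/m$, and
$$\omega_1=d\log(1+\beta t^{-p}+t^{-m})\quad\text{for }s=\tau/m.$$
For $l\ge2$ and $s>0$, let $\omega_l$ be $-(-t)^{-f_l}\omega_{l-1}$, $-(1-t)^{-f_l}\omega_{l-1}$ or $-\omega_{l-1}$, according as $s<1/f_l$, $s=1/f_l$ or $s>1/f_l$. On the root take $[\gamma_1t^{-M_1},\dots,\gamma_nt^{-M_n}]$.

*The side components.* At $s=1/f_l$ we have $1<\delta_l=1+M_{l-1}/f_l<\tau$. At the point $t=1$ of this component, attach a line with coordinate $t'$ vanishing at the node. Choose the thickness so that $\delta_l$, which has slope $f_l-1$, reaches $\tau$. On this line put
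$$\omega_i=\gamma'_i\,d(1/t')\ \ (i<l),\qquad\omega_l=d\log(1+\gamma_l't'^{\,f_l-1}),\qquad\omega_i=-\omega_{i-1}\ \ (i>l).$$
The thickness is less than $1/(f_l-1)<m/f_l$. So the depths $\delta_i$ with $i<l$, which have slope $-1$, stay positive.

Choose the constants $\gamma_i,\gamma'_i$ to satisfy Deg.4, and mark the simple poles. As residues take the orders of $1+\beta t^{-p}+t^{-m}$ and of $(1+\gamma'_lt'^{\,f_l-1})^{p^{l-1}}$ at the marked points, and $0$ at the nodes.

This is a Hurwitz tree. Indeed, all forms on the trunk with $0<s<\tau/m$ are exact. For $0<s\le1/f_l$ we have $p\delta_{l-1}<\delta_l<\tau$. For $s>1/f_l$ we have $\delta_l=\delta_{l-1}+1$ and $\omega_l=-\omega_{l-1}$, which satisfies (S3) in each of its three cases. The other conditions hold by construction.

**3.2.1. Theorem.** *For all but finitely many $\beta\in k$, this Hurwitz tree is not realised on any lift. The same holds for every other choice of residues.*

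**Proof.** Write $1+\beta u^p+u^m=\prod_{i=1}^m(1-\bar z_iu)$; the roots are simple. We choose $\beta$ so that
$$\beta\ne\sum_ie_i\bar z_i^{\,p}\quad\text{for all }(e_i)\in\mathbb F_p^m.\tag{3}$$
The product of the differences in (3) is a polynomial in $\beta$. It is not zero, because an indeterminate $\beta$ is not a $p$-th power in a separable extension of $k(\beta)$. So (3) excludes finitely many values.

Suppose that $\chi$ realises the tree. Choose a coordinate $u$ on the generic fibre which reduces to $1/t$ on the last component of the trunk, has its pole at a branch point, and has its zero on the root. Then
$$\chi=\kappa_n(F_-\,u^a\,F_+),\qquad F_-=\prod_{i=1}^m(1-z_iu)^{1+pe_i},$$
where $z_i$ lifts $\bar z_i$ and $e_i\ge0$. Here $F_+$ is a polynomial in $1/u$ with constant term $1$, whose zeros have valuation at least $\tau/m-p^{-3}$. This bound exceeds $1/p$. Fix a rational number $\sigma$ with
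$$1/p<\sigma<\tau/m-p^{-3}.$$
All depths below are taken at the Gauss valuation $\nu_\sigma$ with $\nu_\sigma(u)=\sigma$. The tree prescribes there
$$\delta_1=\tau-m\sigma>0,\qquad\delta_2=\tau+1-m\sigma<\tau-\sigma.$$

Let $\bar u$ be the residual coordinate. By (S5), the differential symbols of $\kappa_l(F_-)$, $\kappa_l(u^a)$ and $\kappa_l(F_+)$ lie in $k[\bar u]d\bar u$, $k\,d\bar u/\bar u$ and $k[1/\bar u]\,d(1/\bar u)$ respectively. They cannot cancel, so
$$\delta(\kappa_l(F_-))\le\delta_l\qquad(l=1,2).\tag{4}$$

We now use an approximate $p$-th root, as in Matignon [Ma]. Take $N$ with $pN\sigma>\tau$. There is $H=1+h_1u+\dots+h_Nu^N\in R[u]$ such that $F_--H^p$ has no terms $u^{pi}$ with $i\le N$. Indeed, these $N$ equations reduce to $h_i^p=\text{constant}$, so they define a finite flat quotient of $R\{h_1,\dots,h_N\}$. Comparing coefficients of $u^p$ gives
$$\bar h_1^{\,p}=\beta-\sum e_i\bar z_i^{\,p},$$
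which is non-zero by (3). By (S2), $\kappa_1(H)$ has depth $\tau-\sigma$.

Write $F_-=H^p(1+f)$. If $\nu_\sigma(f)<m\sigma$, the dominant terms of $f$ have exponents prime to $p$. Then $\kappa_1(F_-)$ has depth $>\delta_1$, contrary to (4). So $\nu_\sigma(f)\ge m\sigma>1$.

The character $\kappa_2(1+T)$ has depth $\tau$ on the disc $\nu(T)\ge1$, by (S3). By (S5) it has depth at most $\tau+1-m\sigma$ on the disc $\nu(T)\ge m\sigma$. So $\kappa_2(1+f)$ has depth at most $\delta_2$, by 1.1.1. Therefore
$$\kappa_2(F_-)=\kappa_1(H)+\kappa_2(1+f)$$
has depth $\tau-\sigma>\delta_2$. This contradicts (4). ∎

Together with 2.7.2, this shows that all data of rank $p^n$ are realised if and only if $n=1$.

## References

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Formal and rigid geometry IV. The reduced fibre theorem*, Invent. Math. 119 (1995).

[Bo-We] I. Bouw and S. Wewers, *The local lifting problem for dihedral groups*, Duke Math. J. 134 (2006).

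[Br-Te] U. Brezner and M. Temkin, *Lifting problem for minimally wild covers of Berkovich curves*, arXiv:1709.10416.

[Br-We] L. Brewis and S. Wewers, *Artin characters, Hurwitz trees and the lifting problem*, Math. Ann. 345 (2009).

[Da] H. Dang, *The Hurwitz tree obstruction for the refined local lifting problem*, arXiv:2405.01845.

[Ei-Ha] D. Eisenbud and J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986).

[Ep] H. Epp, *Eliminating wild ramification*, Invent. Math. 19 (1973).

[Ga] M. Garuti, *Prolongement de revêtements galoisiens en géométrie rigide*, Compositio Math. 104 (1996).

[Ha-St] D. Harbater and K. Stevenson, *Patching and thickening problems*, J. Algebra 212 (1999).

[He] Y. Henrio, *Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels*, arXiv:math/0011098.

[Hi] M. Hippold, *Logarithmic Hurwitz spaces in mixed and positive characteristic with wild ramification*, arXiv:2602.16434.

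[Ka-1] K. Kato, *Vanishing cycles, ramification of valuations, and class field theory*, Duke Math. J. 55 (1987).

[Ka-2] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989).

[Ka-Ra] J. Kalita and A. Ray, *The local lifting conjecture for dihedral groups of order $2p^n$*, arXiv:2611.29297.

[Ma] M. Matignon, *Vers un algorithme pour la réduction stable des revêtements $p$-cycliques de la droite projective sur un corps $p$-adique*, Math. Ann. 325 (2003).

[MRT] A. Mézard, M. Romagny and D. Tossici, *Sekiguchi–Suwa theory revisited*, arXiv:1104.2222.

[Ob-We] A. Obus and S. Wewers, *Cyclic extensions and the local lifting problem*, Ann. of Math. 180 (2014).

[Po] F. Pop, *The Oort conjecture on lifting covers of curves*, Ann. of Math. 180 (2014).

[Sa] M. Saïdi, *Galois covers of degree $p$: semi-stable reduction and Galois action*, arXiv:math/0106249.

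[We] S. Wewers, *Fiercely ramified cyclic extensions of $p$-adic fields with imperfect residue field*, Manuscripta Math. 143 (2014).
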